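\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{boldclaim}{Claim}
\newtheorem{corol}{Corollary}

\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\vol}{vol}

\title{Counting Weighted Majority Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When $k$ voters rank $n$ candidates, their pairwise majority margins form a weighted tournament.
We ask how many weighted tournaments arise in this way, and how many bits it takes to summarize such an election.

We determine the logarithm of this number asymptotically, uniformly in $k$.
It is $(1+o(1))\,kn\log n$ for $k\le n/4$, and $(\frac12+o(1))\,n^2\log(k/\sqrt n)$ for $k>n/4$.

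This closes the gap in the bounds of Chevaleyre, Lang, Maudet and Ravilly-Abadie (2009) on the compilation complexity of the Copeland, maximin, Kemeny and ranked pairs rules, including the leading constant.
It also shows that, with up to $n/4$ voters, no Condorcet-consistent rule admits a summary that is asymptotically shorter than the list of all ballots.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
A \emph{profile} is a sequence of linear orders on a set of $n$ candidates, one order for each voter.
The \emph{margin} of a candidate $u$ over a candidate $v$ is the number of voters who rank $u$ before $v$, minus the number who rank $v$ before $u$.
The matrix of all margins is the \emph{weighted majority tournament} of the profile.
Many voting rules look at nothing else~\cite{Fishburn1977}.
Among them are the rules of Copeland, Kemeny and Slater, the maximin rule and ranked pairs.

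\paragraph{Counting.}
Let $W(n,k)$ be the number of weighted majority tournaments of profiles with $k$ voters on $n$ labeled candidates.
As a function of $k$, this is also the Hilbert function of the inversion model of statistical ranking~\cite{SturmfelsWelker2012}.
Writing down either all ballots or all margins shows that
\begin{equation}
\label{eqn:trivial}
 \log W(n,k)\le kn\log n
 \qquad\text{and}\qquad
 \log W(n,k)\le \binom n2\log(k+1)\enspace ,
\end{equation}
where logarithms are to base $2$.
Chevaleyre et al.~\cite{ChevaleyreEtAl2009} gave a lower bound of the form $\Omega(n^2\log(k/n^2))$.
It has the order of the second bound in~\eqref{eqn:trivial} when $k\ge n^{2+\Omega(1)}$, but it is void when $k\le n^2$.
We determine $\log W(n,k)$ asymptotically for every $k$.

\begin{theorem}
\label{thm:main}
As $n\to\infty$, uniformly for all $k\ge1$,
\begin{equation*}
 \log W(n,k)=\left(1+O\!\left(\frac{\log\log n}{\log n}\right)\right)\cdot
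 \begin{cases}
  kn\log n & \text{if } k\le n/4\enspace ,\\[1mm]
  \dfrac{n^2}{2}\log\dfrac{k}{\sqrt n} & \text{if } k> n/4\enspace .
 \end{cases}
\end{equation*}
\end{theorem}

The two expressions agree to first order at $k=n/4$.
Up to this point every new voter adds a full ballot's worth of information to the margins, and beyond it the count is governed by a volume.
For $k=n^\alpha$ with fixed $\alpha\ge1$, the second bound in~\eqref{eqn:trivial} is too large by the factor $2\alpha/(2\alpha-1)$.

The main step is the lower bound for $k$ close to $n/4$.
We first show that the positions of one candidate in $h$ suitable orders can almost be read off from its margins against $2h$ candidates whose positions are fixed.
This is an adaptation of the first moment argument of Erd\H os and R\'enyi~\cite{ErdosRenyi1963} for coin weighing.
Fixing the same candidates in all orders would waste a constant fraction of the ballots.
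We therefore let the candidates take turns at being fixed, following a schedule in which almost every pair of candidates is used exactly once.

\paragraph{Realizing Tournaments.}
McGarvey~\cite{McGarvey1953} showed that every pattern of wins, losses and ties is produced by some profile, and Debord~\cite{Debord1987} extended this to all skew-symmetric integer matrices whose off-diagonal entries have the same parity.
Stearns~\cite{Stearns1959} and Erd\H os and Moser~\cite{ErdosMoser1964} proved that $\Theta(n/\log n)$ voters are necessary and sufficient for all patterns; in particular $\log W(n,k)=\Omega(n^2)$ from that number of voters on.
From their constructions we borrow the device of letting one voter work on many disjoint blocks of candidates at once.
Alon~\cite{Alon2002} proved that every tournament can be produced with all margins at least an $\Omega(1/\sqrt n)$ fraction of the electorate, and that this is best possible.
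The same scale $k/\sqrt n$ appears in Theorem~\ref{thm:main}.
For recent work on the tournaments produced by very few voters, see Chindelevitch and Harutyunyan~\cite{ChindelevitchHarutyunyan2026}.

\paragraph{Compilation.}
Suppose that $k$ voters have voted and that an unknown number of voters are still to come.
The \emph{compilation complexity} of a voting rule, introduced in~\cite{ChevaleyreEtAl2009} and studied further by Xia and Conitzer~\cite{XiaConitzer2010}, is the number of bits that must be kept about the first $k$ ballots in order to name the winner later.
For the Condorcet-consistent rules that depend only on the margins, it equals $\lceil\log W(n,k)\rceil$ \cite{ChevaleyreEtAl2009}.
Theorem~\ref{thm:main} thus determines it asymptotically for all these rules, and it gives a lower bound for every other Condorcet-consistent rule.

\paragraph{Organization of the paper.}
Section~\ref{sec:preliminaries} fixes notation and collects two tools.
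Section~\ref{sec:few} treats the lower bound for $k\le n/4$, and Section~\ref{sec:upper} the upper bound.
Section~\ref{sec:many} combines the two to obtain the lower bound for $k>n/4$.
The consequences for voting rules are drawn in Section~\ref{sec:compilation} and stated in Corollary~\ref{cor:compilation}.

\section{Preliminaries}
\label{sec:preliminaries}
We write $[n]=\{1,\hdots,n\}$, $d=\binom n2$ and $\lambda=\log\log n/\log n$.
In asymptotic statements $n$ is sufficiently large, and all implied constants are absolute; in particular they do not depend on $k$.

For a profile $P$ on the candidate set $[n]$, let $M_P(u,v)$ be the margin of $u$ over $v$.
We identify the skew-symmetric matrix $M_P$ with the vector $(M_P(u,v))_{u<v}\in\mathbb Z^d$.
Let $\W(n,k)$ be the set of these vectors over all profiles with $k$ voters, so that $W(n,k)=|\W(n,k)|$.
If $P+Q$ denotes the concatenation of two profiles, then $M_{P+Q}=M_P+M_Q$.

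\begin{observation}
\label{obs:monotone}
The function $W(n,k)$ is non-decreasing in both arguments.
\end{observation}
\begin{proof}
Adding one fixed voter translates $\W(n,k)$ into $\W(n,k+1)$.
Adding a candidate whom everybody ranks last leaves the old margins unchanged.
\end{proof}

Our first tool is a standard anti-concentration estimate, in a form that also applies to small variances.

\begin{lemma}
\label{lem:anti}
Let $\xi_1,\hdots,\xi_h$ be independent $\{0,1\}$-valued random variables with $\Pr[\xi_i=1]=q_i\le1/2$, let $\varepsilon_1,\hdots,\varepsilon_h\in\{-1,1\}$, and put $s=\sum_i q_i$.
Then $\Pr[\sum_i\varepsilon_i\xi_i=0]\le(1+s)^{-1/2}$.
\end{lemma}
\begin{proof}
The characteristic function $\varphi_i$ of $\varepsilon_i\xi_i$ satisfies
\begin{equation*}
 |\varphi_i(\theta)|^2=1-2q_i(1-q_i)(1-\cos\theta)\le e^{-q_i(1-\cos\theta)}\enspace .
\end{equation*}
By Fourier inversion and the inequality $e^{-y}\le1/(1+y)$ for $y\ge0$, the probability is at most
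\begin{equation*}
 \frac1{2\pi}\int_{-\pi}^{\pi}e^{-s(1-\cos\theta)/2}\,d\theta
 \le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\theta}{1+s/2-(s/2)\cos\theta}
 =\frac1{\sqrt{1+s}}\enspace .\qedhere
\end{equation*}
\end{proof}

Our second tool bounds volumes.
Let $g$ be a standard Gaussian vector in $\mathbb R^d$.
The \emph{Gaussian width} of a compact set $K\subseteq\mathbb R^d$ is $w(K)=\E\max_{x\in K}\langle g,x\rangle$; it is additive under Minkowski sums.
Urysohn's inequality (see~\cite[Chapter~1]{Pisier1989}) states that every convex body $K$ satisfies
\begin{equation*}
 \left(\frac{\vol K}{\vol B_2^d}\right)^{1/d}\le \frac{w(K)}{\E\|g\|_2}\enspace ,
\end{equation*}
where $B_2^d$ is the Euclidean unit ball.
We have $(\vol B_2^d)^{1/d}\le\sqrt{2\pi e/d}$ and $\E\|g\|_2\ge\E\|g\|_1/\sqrt d=\sqrt{2d/\pi}$.
Since $\pi\sqrt e<6$, it follows that
\begin{equation}
\label{eqn:urysohn}
 (\vol K)^{1/d}\le 6\,w(K)/d\enspace .
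\end{equation}

\section{Lower Bound for Few Voters}
\label{sec:few}
In this section we show that the first bound in~\eqref{eqn:trivial} is asymptotically attained for all $k\le n/4$.

We begin with a single candidate that is inserted into fixed orders.
For an even integer $c\ge2$, put
\begin{equation*}
 \rho(c)=\frac{c}{2+8\ln c}\enspace .
\end{equation*}

\begin{lemma}
\label{lem:insertion}
Let $C$ be a set of $c$ candidates, where $c$ is even, let $1\le h\le c/2$, and let $v\notin C$.
There are $h$ linear orders on $C$ with the following property.
As $v$ is inserted into these orders in all possible ways, the vector of margins of $v$ over the members of $C$ takes at least $\rho(c)^h$ values.
\end{lemma}
\begin{proof}
Choose numbers $x_{iu}\in[c]$, for $i\in[h]$ and $u\in C$, independently and uniformly at random.
The $i$th order sorts $C$ by increasing $x_{iu}$, with ties broken arbitrarily.
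Given $p\in[c/2]^h$, insert $v$ into the $i$th order after the candidates $u$ with $x_{iu}\le p_i$ and before all others.
The margin of $v$ over $u$ is then $h-2\Phi_u(p)$, where
\begin{equation*}
 \Phi_u(p)=|\{i\in[h] : x_{iu}\le p_i\}|\enspace .
\end{equation*}
It suffices to show that, for some choice of the $x_{iu}$, the map $\Phi=(\Phi_u)_{u\in C}$ takes at least $\rho(c)^h$ values.

Fix $p,p'\in[c/2]^h$, and let $\delta_i=|p_i-p_i'|$ and $D=\sum_i\delta_i$.
The difference $\Phi_u(p)-\Phi_u(p')$ is a sum as in Lemma~\ref{lem:anti}, with $q_i=\delta_i/c\le1/2$.
These differences are independent for different $u$.
Hence
\begin{equation*}
 \Pr[\Phi(p)=\Phi(p')]
 \le\left(1+\frac Dc\right)^{-c/2}
 \le\left(1+\frac D{2h}\right)^{-h}
 \le\prod_{i=1}^h\left(1+\frac{\delta_i}2\right)^{-1}\enspace .
\end{equation*}
The second step is Bernoulli's inequality with the exponent $c/(2h)\ge1$, and the third is the inequality of arithmetic and geometric means.
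For fixed $p$, the sum of the right-hand side over all $p'$ is at most
\begin{equation*}
 \Biggl(1+2\sum_{\delta=1}^{c/2-1}\frac{2}{2+\delta}\Biggr)^h\le(1+4\ln c)^h\enspace .
\end{equation*}
So for some choice of the $x_{iu}$ there are at most $(c/2)^h(1+4\ln c)^h$ ordered pairs $(p,p')$ with $\Phi(p)=\Phi(p')$, counting those with $p=p'$.
The number of such pairs is the sum of the squared sizes of the fibers of $\Phi$.
By the Cauchy--Schwarz inequality, the number of non-empty fibers is at least
\begin{equation*}
 \frac{(c/2)^{2h}}{(c/2)^h(1+4\ln c)^h}=\rho(c)^h\enspace .\qedhere
\end{equation*}
\end{proof}

We call the members of $C$ \emph{anchors}, and an inserted candidate a \emph{mover}.
Any number of movers can be inserted into the same $h$ orders independently of each other; movers that fall into the same gap are ranked by their labels.
The margins of one mover over the anchors do not depend on the other movers.
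With $c$ anchors and $n-c$ movers we obtain
\begin{equation}
\label{eqn:oneset}
 W(n,k)\ge\rho(c)^{k(n-c)}\qquad\text{for all even $c$ with } 2k\le c\le n\enspace .
\end{equation}
This is enough when $k=o(n)$.
At $k=n/4$, however, half of the candidates are anchors, and \eqref{eqn:oneset} gives only half of the desired exponent.
In the next construction every voter treats just a $1/r$ fraction of the candidates as anchors.

\begin{lemma}
\label{lem:schedule}
Let $r\ge3$ be odd, let $c$ be even, let $1\le h\le c/2$, and put $k'=h\binom r2$.
Then
\begin{equation*}
 W(r^2c,\,k')\ge\rho(c)^{\,k'r(r-1)c}\enspace .
\end{equation*}
\end{lemma}
\begin{proof}
Partition the $r^2c$ candidates into \emph{cells} $C_{i,t}$ of size $c$, where $i,t\in\mathbb Z_r$.
We call $V_i=\bigcup_tC_{i,t}$ the $i$th \emph{part}.
The voters are divided into $\binom r2$ \emph{stages} of $h$ voters each.
The stages are indexed by the pairs $(a,t)$ with $a\in\{1,\hdots,(r-1)/2\}$ and $t\in\mathbb Z_r$.

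The \emph{blocks} of stage $(a,t)$ are the sets
\begin{equation*}
 B_i=(V_i\setminus C_{i,t})\cup C_{i+a,t}\qquad(i\in\mathbb Z_r)\enspace .
\end{equation*}
They partition the candidates: the cell $C_{i,t}$ lies in $B_{i-a}$, and the other cells of $V_i$ lie in $B_i$.
Every voter of the stage ranks all of $B_0$ first, then all of $B_1$, and so on.
Inside $B_i$, the members of $C_{i+a,t}$ are the anchors, and the $h$ voters rank them according to the $h$ orders of Lemma~\ref{lem:insertion}.
The members of $V_i\setminus C_{i,t}$ are the movers.
They are inserted among the anchors of their block, and we are free to choose how.

\begin{boldclaim}
\label{cl:once}
If a mover $v$ and an anchor $u$ lie in the same block in some stage, then they lie in different blocks in every other stage.
\end{boldclaim}
\noindent
Let the stage be $(a,t)$, with $v\in V_i$ and $u\in C_{i+a,t}$.
Suppose that $u$ and $v$ also share a block in stage $(a',t')$.
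The movers of a block all belong to one part, and so do its anchors.
As $u$ and $v$ belong to different parts, one of them is a mover and the other an anchor in stage $(a',t')$.
If $v$ is the anchor, then $i\equiv i+a+a'\pmod r$, which is impossible because $2\le a+a'\le r-1$.
So $u$ is the anchor, which forces $t'=t$ and $a'=a$.
This proves the claim.

\medskip

The relative order of two candidates from different blocks does not depend on any insertion.
By Claim~\ref{cl:once}, the final margin of a mover $v$ over an anchor $u$ of its block is therefore the margin within that stage, plus a constant that does not depend on our choices.
Consequently the final margin matrix determines, for every stage and every mover of that stage, the vector of margins within the stage of this mover over the anchors of its block.

There are $\binom r2$ stages, each with $r(r-1)c$ movers.
The corresponding vectors can be chosen independently, and by Lemma~\ref{lem:insertion} each of them has at least $\rho(c)^h$ possible values.
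\end{proof}

\begin{lemma}
\label{lem:few}
For $1\le k\le n/4$ we have $\log W(n,k)\ge(1-O(\lambda))\,kn\log n$.
\end{lemma}
\begin{proof}
We distinguish two cases.

\medskip\noindent
\textbf{Case 1: $k\le n/\log n$.}
Apply \eqref{eqn:oneset} with $c=2\lceil n/\log n\rceil$.
Then $n-c=(1-O(1/\log n))\,n$ and $\log\rho(c)=\log n-O(\log\log n)$, as required.

\medskip\noindent
\textbf{Case 2: $n/\log n<k\le n/4$.}
Let $r$ be the least odd integer with $r\ge\log n$, and put
\begin{equation*}
 c=2\left\lfloor\frac n{2r^2}\right\rfloor,\qquad
 h=\min\left\{\frac c2,\ \left\lfloor k\Big/\binom r2\right\rfloor\right\},\qquad
 k'=h\binom r2\enspace .
\end{equation*}
Then $h\ge1$, $k'\le k$ and $n-2r^2\le r^2c\le n$.
In particular
\begin{equation*}
 r(r-1)c=(1-O(1/\log n))\,n
 \qquad\text{and}\qquad
 \log\rho(c)=\log n-O(\log\log n)\enspace .
\end{equation*}
If $h=c/2$, then $k'=r(r-1)c/4\ge(1-O(1/\log n))\,k$, because $k\le n/4$.
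Otherwise $k'\ge k-r^2\ge(1-O(1/\log n))\,k$, because $k>n/\log n$.
Observation~\ref{obs:monotone} and Lemma~\ref{lem:schedule} now give
\begin{equation*}
 \log W(n,k)\ge k'\,r(r-1)c\,\log\rho(c)\ge(1-O(\lambda))\,kn\log n\enspace .\qedhere
\end{equation*}
\end{proof}

\section{Upper Bound on the Number of Weighted Tournaments}
\label{sec:upper}
For $k\le n/4$ the upper bound of Theorem~\ref{thm:main} is the first inequality in~\eqref{eqn:trivial}.
For larger $k$ we use that all margin matrices lie in a convex body of small Gaussian width.
The estimate of this width is the Gaussian form of the union bound by which Erd\H os and Moon~\cite{ErdosMoon1965} showed that random tournaments have no good ranking.

We will need the bound at every scale.
For a positive integer $b$, a \emph{$b$-box} is a set of the form $bz+[0,b)^d$ with $z\in\mathbb Z^d$.
The $b$-boxes partition $\mathbb R^d$.

\begin{lemma}
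\label{lem:boxes}
For all $n\ge2$ and $k,b\ge1$, the number of $b$-boxes that meet $\W(n,k)$ is at most
\begin{equation*}
 \left(6+\frac{12k}{b}\sqrt{\frac{\ln n}{n-1}}\right)^{d}\enspace .
\end{equation*}
\end{lemma}
\begin{proof}
Let $L$ be the convex hull of $\W(n,1)$, so that $\W(n,k)\subseteq kL$.
The set $\W(n,1)$ consists of $n!$ vectors of Euclidean length $\sqrt d$.
The expected maximum of $N$ centered Gaussian variables of variance $d$ is at most $\sqrt{2d\ln N}$, whatever their correlations.
Hence
\begin{equation*}
 w(L)\le\sqrt{2dn\ln n}=2d\sqrt{\frac{\ln n}{n-1}}\enspace .
\end{equation*}
Every $b$-box that meets $\W(n,k)$ is contained in the convex body $K=kL+[-b,b]^d$, and $w(K)\le k\,w(L)+bd$.
The boxes are disjoint and have volume $b^d$.
By~\eqref{eqn:urysohn}, their number is at most $(6\,w(K)/(bd))^d$.
\end{proof}

\begin{lemma}
\label{lem:upper}
For $k>n/4$ we have $\log W(n,k)\le(1+O(\lambda))\,\frac{n^2}2\log(k/\sqrt n)$.
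\end{lemma}
\begin{proof}
A $1$-box contains exactly one integer point.
So Lemma~\ref{lem:boxes} with $b=1$ gives
\begin{equation*}
 \log W(n,k)\le\frac{n^2}2\left(\log\frac k{\sqrt n}+O(\log\log n)\right)\enspace .
\end{equation*}
It remains to note that $\log(k/\sqrt n)\ge\frac12\log n-2$.
\end{proof}

\section{Lower Bound for Many Voters}
\label{sec:many}
At $k=\lfloor n/4\rfloor$ the bounds of Lemmas~\ref{lem:few} and~\ref{lem:boxes} nearly coincide.
Thus the margin matrices of that many voters fill some boxes densely.
We use the contents of such boxes as the digits of a positional number system.

Throughout this section, let $k_0=\lfloor n/4\rfloor$ and $\A=\W(n,k_0)$.

\begin{lemma}
\label{lem:digits}
There is a number $\Lambda=(\log n)^{O(1)}$, with $\Lambda\ge1$, such that the following holds.
\begin{itemize}
 \item[(1)] $|\A|\ge(\sqrt n/\Lambda)^d$.
 \item[(2)] For every integer $b$ with $1\le b\le\sqrt n$, there is a set $\A_b\subseteq\A$ with $|\A_b|\ge(b/\Lambda)^d$ whose members are pairwise incongruent modulo $b$.
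\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:few},
\begin{equation*}
 \log|\A|\ge\frac{n^2}4\log n-O(n^2\log\log n)\ge d\left(\log\sqrt n-O(\log\log n)\right)\enspace .
\end{equation*}
So $|\A|\ge(\sqrt n/\Lambda_0)^d$ for some $\Lambda_0=(\log n)^{O(1)}$ with $\Lambda_0\ge1$.
Put $\Lambda=10\Lambda_0\sqrt{\ln n}$.
This gives~(1).

Let $1\le b\le\sqrt n$.
By Lemma~\ref{lem:boxes}, the set $\A$ meets at most $(10\sqrt{n\ln n}/b)^d$ of the $b$-boxes.
One of them therefore contains at least $(b/\Lambda)^d$ members of $\A$, and we let $\A_b$ consist of these.
Two distinct integer points of one $b$-box differ in some coordinate by a non-zero amount of absolute value less than $b$, so they are incongruent modulo $b$.
\end{proof}

\begin{lemma}
\label{lem:many}
For $k>n/4$ we have $\log W(n,k)\ge(1-O(\lambda))\,\frac{n^2}2\log(k/\sqrt n)$.
\end{lemma}
\begin{proof}
If $k<n$, then $\log(k/\sqrt n)\le\frac12\log n$, and the bound follows from $W(n,k)\ge|\A|$ and Lemma~\ref{lem:digits}(1).

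So let $k\ge n$.
Put $q=\lfloor\sqrt n\rfloor$ and $T=\lfloor k/n\rfloor$.
Choose $j\ge0$ with $q^j\le T<q^{j+1}$, and let $b=\lfloor T/q^j\rfloor$.
Then $1\le b<q$ and
\begin{equation}
\label{eqn:range}
 \frac k{4n}\le\frac T2\le bq^j\le T\enspace .
\end{equation}
Consider all matrices
\begin{equation*}
 M=M_0+b\,(M_1+qM_2+\hdots+q^jM_{j+1})
\end{equation*}
with $M_0\in\A_b$, $M_1,\hdots,M_j\in\A_q$ and $M_{j+1}\in\A$.
Multiplying a margin matrix by a positive integer amounts to repeating its profile.
So each such $M$ is the margin matrix of a profile with exactly
\begin{equation*}
 k_0\bigl(1+b(1+q+\hdots+q^j)\bigr)\le k_0(1+2bq^j)\le3k_0T\le k
\end{equation*}
voters.

The matrix $M$ determines the tuple $(M_0,\hdots,M_{j+1})$.
Indeed, its residue modulo $b$ determines $M_0$ by Lemma~\ref{lem:digits}(2).
We subtract $M_0$ and divide by $b$.
If $j\ge1$, the residue of the result modulo $q$ determines $M_1$; we subtract it and divide by $q$.
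We continue in this way until only $M_{j+1}$ is left.

Observation~\ref{obs:monotone}, Lemma~\ref{lem:digits} and~\eqref{eqn:range} now give
\begin{equation*}
 W(n,k)\ge|\A_b|\cdot|\A_q|^j\cdot|\A|
 \ge\left(\frac{bq^j\sqrt n}{\Lambda^{j+2}}\right)^d
 \ge\left(\frac k{4\sqrt n\,\Lambda^{j+2}}\right)^d\enspace .
\end{equation*}
Since $k\ge n$, we have $\log n\le\log k\le2\log(k/\sqrt n)$.
Together with $j\le\log k/\log q$, this shows that $j+2=O(\log(k/\sqrt n)/\log n)$, and hence
\begin{equation*}
 \log\bigl(4\Lambda^{j+2}\bigr)=O(\lambda)\cdot\log(k/\sqrt n)\enspace .
\end{equation*}
The lemma follows because $d=(1-1/n)\,n^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\le n/4$, combine~\eqref{eqn:trivial} with Lemma~\ref{lem:few}.
For $k>n/4$, combine Lemmas~\ref{lem:upper} and~\ref{lem:many}.
\end{proof}

The profiles of Lemma~\ref{lem:schedule} are highly structured, and our proof does not show that typical profiles behave in the same way.
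We conjecture that they do: for $k\le n/4$, the margin matrix of $k$ independent uniformly random voters should have entropy $(1-o(1))\,kn\log n$.

\section{Compilation Complexity of Condorcet Rules}
\label{sec:compilation}
In this section we translate Theorem~\ref{thm:main} into bounds on the length of the summaries that voting rules require.

A \emph{voting rule} $f$ assigns a non-empty set of winners to every non-empty profile.
A \emph{Condorcet winner} is a candidate with a positive margin over every other candidate.
The rule is \emph{Condorcet-consistent} if it elects only the Condorcet winner whenever there is one, and it is \emph{pairwise} if $f(P)$ depends only on $M_P$.

Two profiles $P$ and $P'$ with $k$ voters each are \emph{$f$-equivalent} if $f(P+Q)=f(P'+Q)$ for every profile $Q$.
A summary of the first $k$ ballots suffices to find the winners later precisely when it separates all inequivalent profiles.
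The \emph{compilation complexity} $C_f(n,k)$ is therefore the logarithm of the number of $f$-equivalence classes, rounded up.
The following link with $W(n,k)$ is due to Chevaleyre et al.~\cite{ChevaleyreEtAl2009}; we include its short proof.

\begin{lemma}[\cite{ChevaleyreEtAl2009}]
\label{lem:equivalence}
If $f$ is Condorcet-consistent, then $C_f(n,k)\ge\lceil\log W(n,k)\rceil$.
If $f$ is also pairwise, then equality holds.
\end{lemma}
\begin{proof}
Let $P$ and $P'$ be profiles with $k$ voters and $M_P\ne M_{P'}$.
By skew-symmetry there are candidates $u$ and $v$ with $M_P(u,v)>M_{P'}(u,v)$.
Both margins have the parity of $k$, so they differ by at least $2$.

Let $Q$ consist of $k+1$ voters who all rank $u$ and $v$ in the first two places, such that $M_Q(u,v)=1-M_P(u,v)$.
This is possible, since the prescribed number has the parity of $k+1$ and absolute value at most $k+1$.
In both $P+Q$ and $P'+Q$, each of $u$ and $v$ has a positive margin over every third candidate.
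Moreover $M_{P+Q}(u,v)=1$ and $M_{P'+Q}(u,v)\le-1$.
So $u$ is the Condorcet winner of $P+Q$ and $v$ is the Condorcet winner of $P'+Q$, and $P$ and $P'$ are not $f$-equivalent.

Conversely, if $f$ is pairwise, then any two profiles with the same margins are $f$-equivalent.
\end{proof}

Every rule satisfies $C_f(n,k)\le\lceil kn\log n\rceil$, as one can keep all the ballots.
Combining this with Lemma~\ref{lem:equivalence} and Theorem~\ref{thm:main}, we obtain the following.

\begin{corol}
\label{cor:compilation}
Let $f$ be a Condorcet-consistent voting rule.
The following statements hold as $n\to\infty$, uniformly in $k$ and $f$.
\begin{itemize}
 \item[(1)] If $k\le n/4$, then $C_f(n,k)=(1+o(1))\,kn\log n$.
 \item[(2)] If $k>n/4$, then $C_f(n,k)\ge(\frac12-o(1))\,n^2\log(k/\sqrt n)$.
 \item[(3)] If $k>n/4$ and $f$ is pairwise, then $C_f(n,k)=(\frac12+o(1))\,n^2\log(k/\sqrt n)$.
\end{itemize}
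In particular, (1) and (3) hold for the Copeland, maximin, Kemeny, Slater and ranked pairs rules, with any fixed way of breaking ties among candidates or pairs of candidates.
\end{corol}

{\small
\begin{thebibliography}{10}

\bibitem{Alon2002}
N.~Alon.
\newblock Voting paradoxes and digraphs realizations.
\newblock {\em Adv. in Appl. Math.}, 29:126--135, 2002.

\bibitem{ChevaleyreEtAl2009}
Y.~Chevaleyre, J.~Lang, N.~Maudet, and G.~Ravilly-Abadie.
\newblock Compiling the votes of a subelectorate.
\newblock In {\em Proc. IJCAI 2009}, pages 97--102, 2009.

\bibitem{ChindelevitchHarutyunyan2026}
L.~Chindelevitch and A.~Harutyunyan.
\newblock Tournaments determined by three and five voters.
\newblock arXiv:2607.26690, 2026.

\bibitem{Debord1987}
B.~Debord.
\newblock Caract\'erisation des matrices des pr\'ef\'erences nettes et m\'ethodes d'agr\'egation associ\'ees.
\newblock {\em Math. Sci. Humaines}, 97:5--17, 1987.

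\bibitem{ErdosMoon1965}
P.~Erd\H{o}s and J.~W. Moon.
\newblock On sets of consistent arcs in a tournament.
\newblock {\em Canad. Math. Bull.}, 8:269--271, 1965.

\bibitem{ErdosMoser1964}
P.~Erd\H{o}s and L.~Moser.
\newblock On the representation of directed graphs as unions of orderings.
\newblock {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 9:125--132, 1964.

\bibitem{ErdosRenyi1963}
P.~Erd\H{o}s and A.~R\'enyi.
\newblock On two problems of information theory.
\newblock {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 8:229--243, 1963.

\bibitem{Fishburn1977}
P.~C. Fishburn.
\newblock Condorcet social choice functions.
\newblock {\em SIAM J. Appl. Math.}, 33:469--489, 1977.

\bibitem{McGarvey1953}
D.~C. McGarvey.
\newblock A theorem on the construction of voting paradoxes.
\newblock {\em Econometrica}, 21:608--610, 1953.

\bibitem{Pisier1989}
G.~Pisier.
\newblock {\em The Volume of Convex Bodies and Banach Space Geometry}.
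\newblock Cambridge University Press, 1989.

\bibitem{Stearns1959}
R.~Stearns.
\newblock The voting problem.
\newblock {\em Amer. Math. Monthly}, 66:761--763, 1959.

\bibitem{SturmfelsWelker2012}
B.~Sturmfels and V.~Welker.
\newblock Commutative algebra of statistical ranking.
\newblock {\em J. Algebra}, 361:264--286, 2012.

\bibitem{XiaConitzer2010}
L.~Xia and V.~Conitzer.
\newblock Compilation complexity of common voting rules.
\newblock In {\em Proc. AAAI 2010}, pages 915--920, 2010.

\end{thebibliography}
}

\end{document}
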